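\documentclass{article}
\usepackage{amsmath,amssymb}

\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\sbar{\overline{s}}
\def\ol#1{\overline{#1}}
\def\ep{\epsilon}

\title{Lorentz Violation and Newtonian Gravity in Moving Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearized gravity sector of the Standard-Model Extension contains Lorentz-violating operators of every mass dimension $d$, but the standard tests reach only a small part of their coefficient space. We obtain the point-mass lagrangian and the time delay of light for all gauge-invariant operators, at first order in Newton's constant and to all orders in velocity. We then prove that the static newtonian potential, measured in moving frames, determines every CPT-even operator up to terms that produce no field outside matter. For $d\ge6$, an analytic surface of frame velocities suffices if and only if it lies in no quadric. The orbital and rotational motion of a single terrestrial laboratory meets this condition. At $d=6$ the number of accessible combinations thereby rises from 14 to 134, which is the maximum possible. In an expansion in the boost velocity, order $d-2$ is necessary and sufficient. Similar completeness results hold for CPT-odd forces and for the time delay.
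\end{abstract}

\section{Introduction}

Local Lorentz symmetry is built into General Relativity (GR), and a small violation of it could be a trace of an underlying theory. Searches for such effects are described by the Standard-Model Extension, or SME (Colladay \& Kosteleck\'y 1998 and Kosteleck\'y 2004). In its minimal pure-gravity sector, weak fields depend on nine coefficients $\sbar^{\mu\nu}$. Two central results for these coefficients, summarized in Bailey (2010), are a point-mass lagrangian valid to first order in velocity (Bailey \& Kosteleck\'y 2006) and a time-delay formula (Bailey 2009).

The minimal operators have mass dimension $d=4$. The gauge-invariant quadratic operators of all dimensions have since been classified (Kosteleck\'y \& Mewes 2016). Their static potential is known for $d=6$ (Bailey et al.\ 2015) and for general $d$ (Kosteleck\'y \& Mewes 2017). In a given frame it contains $4d-10$ combinations of coefficients for each even $d$, and the 14 combinations at $d=6$ have been constrained (Shao et al.\ 2016). For $d=5$, Bailey \& Havert (2017) found the time delay and a velocity-dependent force involving 15 of the 60 coefficients. They left open the effects at $d=6$ beyond the newtonian limit. Kosteleck\'y \& Mewes (2017) showed that short-range tests and wave propagation together reach 48 of the 189 coefficients at $d=6$, and they posed the problem of finding tests for the other 141.

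Here we solve that problem, for every $d$. The lagrangian and the time delay are first extended to all operators and all velocities. We then show that newtonian experiments in moving frames can determine everything that any measurement of the exterior gravitational field can determine about the CPT-even operators. At $d=6$, 86 of the 141 missing combinations are accessible in this way, and the other 55 have no exterior field.

The use of laboratory boosts to reach further coefficients is standard in the SME (Kosteleck\'y \& Mewes 2002 and Bailey \& Kosteleck\'y 2006). Boosts of higher order were recently used to cover the minimal fermion sector, with the coefficients taken one at a time (Basson et al.\ 2025 and Martin Lopez et al.\ 2026). The results below concern gravity and hold with all coefficients present at once.

We treat matter and light as conventional and neglect the self-gravity and internal stresses of the bodies. Unless stated otherwise we work to first order in the coefficients. The signature is $(-,+,+,+)$, and $\hbar=c=1$.

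\section{Theory}

The gauge-invariant linearized field equation can be written as (Kosteleck\'y \& Mewes 2017)
\begin{equation}
(\cG h)^{\mu\nu}+M^{\mu\nu\rho\sigma}h_{\rho\sigma}=\kappa T^{\mu\nu}.
\label{fe}
\end{equation}
In this expression $\cG h$ is the linearized Einstein tensor, $\kappa=8\pi G$, and $M$ is a differential operator with constant coefficients. Different dimensions $d$ give different powers of distance, so we take one at a time. Writing $p_\mu$ for $\partial_\mu$, the operator $M$ becomes a real homogeneous polynomial in $p$ of degree $n=d-2$.

We regard $M$ as a bilinear form $M(X,Y)=X_{\mu\nu}M^{\mu\nu\rho\sigma}Y_{\rho\sigma}$ on symmetric tensors, and we write $uv$ for the tensor $\frac12(u_\mu v_\nu+v_\mu u_\nu)$. Gauge invariance and the action principle require
\begin{equation}
M(p\,\xi,Y)=0,\qquad M(X,Y)=(-1)^dM(Y,X),
\label{sym}
\end{equation}
for every vector $\xi$. Even and odd $d$ are CPT even and CPT odd, respectively. With $\ol X=X-\frac12\eta\,{\rm tr}X$, we define
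\begin{equation}
N(X,Y)=M(\ol X,\ol Y).
\end{equation}

In harmonic gauge $\cG h=-\frac12\Box\ol h$, so one iteration of \eqref{fe} gives $h=-2\kappa\Box^{-1}\ol T-4\kappa\Box^{-2}NT$. The gauge condition is preserved because of \eqref{sym}. For a mass $m$ with constant four-velocity $u$, this becomes
\begin{equation}
h_{\mu\nu}=4Gm\left[\frac{(\ol{uu})_{\mu\nu}}{\rho}
+N_{\mu\nu\kappa\lambda}(\partial)\,u^\kappa u^\lambda\,\rho\right],
\label{metric}
\end{equation}
where $\rho$ is the distance from the mass in its rest frame, and $\Box\rho=2/\rho$.

For a system of masses, eliminating $h$ with the time-symmetric Green function gives each pair the action
\[
-\kappa\int d^4x\;T_a\cdot\left(\Box^{-1}\ol T_b+2\Box^{-2}NT_b\right),
\qquad T_b=m_b\,u_bu_b\,\delta^3(\vec r-\vec r_b)/\gamma_b .
\]
Expand this in powers of $\partial_0$. Terms containing accelerations can be removed by shifting the worldlines, at the cost of terms of order $G^2$ (Damour \& Sch\"afer 1991). Without them, $\partial_0=-\vec v_b\cdot\vec\nabla$, and the operator $(\vec v_a-\vec v_b)\cdot\vec\nabla$ produces only total time derivatives. We may therefore set $\partial_0=-\vec w\cdot\vec\nabla$ with $\vec w=\frac12(\vec v_a+\vec v_b)$. The series then sum to the fields of a point moving uniformly at velocity $\vec w$, namely $\Box^{-1}\delta^3=-\gamma_w/4\pi\rho$ and $\Box^{-2}\delta^3=-\gamma_w\rho/8\pi$. The conservative lagrangian at order $G$ is thus
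\begin{equation}
L=-\sum_a\frac{m_a}{\gamma_a}
+\sum_{a<b}\frac{Gm_am_b\,\gamma_w}{\gamma_a\gamma_b}
\left[\frac{2(u_a\cdot u_b)^2-1}{\rho_{ab}}+2N(u_au_a,u_bu_b)\,\rho_{ab}\right].
\label{lag}
\end{equation}
Here $\rho_{ab}^2=r_{ab}^2+\gamma_w^2(\vec w\cdot\vec r_{ab})^2$, and $N$ is evaluated at $p_\mu=(-\vec w\cdot\vec\nabla,\vec\nabla)$, with the gradient taken in $\vec r_{ab}=\vec r_a-\vec r_b$.

As a check, the minimal operator is
\[
M_s(X,Y)=\tfrac12\varepsilon^{\mu\rho\alpha\kappa}\varepsilon^{\nu\sigma\beta\lambda}\,
\sbar_{\kappa\lambda}\,p_\alpha p_\beta X_{\mu\nu}Y_{\rho\sigma},
\]
with $\sbar$ traceless. Let vector subscripts denote contraction, and set $e^\kappa=\varepsilon^{\mu\rho\alpha\kappa}u_\mu v_\rho p_\alpha$. Then
\begin{align}
2N_s(uu,vv)={}&\sbar_{ee}-\tfrac12u^2v^2\sbar_{pp}
-\tfrac12p^2(v^2\sbar_{uu}+u^2\sbar_{vv})\nonumber\\
&+v^2(p\cdot u)\sbar_{pu}+u^2(p\cdot v)\sbar_{pv}.
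\label{Ns}
\end{align}
To first order in velocity, the bracket in \eqref{lag} becomes
\[
\frac1{r_{ab}}\left[1+\tfrac32\sbar^{00}+\tfrac12\sbar^{jk}\hat r^j\hat r^k
-3\sbar^{0j}w^j-\sbar^{0j}\hat r^j\,(\hat r\cdot\vec w)\right],
\]
in agreement with the lagrangian in Bailey (2010).

Some operators have no effect outside matter. We call $M$ a \emph{contact operator} if
\begin{equation}
M(X,Y)=4C(\cG X,\cG Y)
\label{contact}
\end{equation}
for a bilinear form $C$ that is polynomial in $p$, of degree $d-6$. For $d=4$ and $5$ this means $M=0$. Terms quadratic in the field equations are familiar from field redefinitions ('t~Hooft \& Veltman 1974). They change the solution of \eqref{fe} by $\delta h=-4\kappa\,CT$, which vanishes in vacuum.

Condition \eqref{contact} is equivalent to
\begin{equation}
N(uu,vv)=p^4\,C(uu,vv)\quad\hbox{whenever}\quad p\cdot u=p\cdot v=0.
\label{contact2}
\end{equation}
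Indeed, $\cG\,\ol{uu}=-\frac12p^2uu$ for $p\cdot u=0$, so \eqref{contact} implies \eqref{contact2}. Conversely, the tensors $uu$ with $p\cdot u=0$ span the conserved tensors, which include $\cG X$. The Ricci tensor $\ol{\cG X}$ equals $-\frac12p^2X$ plus a gauge term. Hence $N(\cG X,\cG Y)=\frac14p^4M(X,Y)$, and \eqref{contact2} implies \eqref{contact}.

To recognize contact operators we allow complex $p,u,v$ and use one standard algebraic result. Suppose the common zeros of polynomials $f_1,\dots,f_c$ form an irreducible set of codimension $c$. By the unmixedness theorem (Eisenbud 1995, Corollary 18.14), the ideal they generate is primary. Consequently, \emph{a polynomial that is a holomorphic combination of the $f_i$ near one point of the zero set is a polynomial combination of the $f_i$ everywhere.} We refer to this as unmixedness. It applies to the following sets.
\begin{itemize}
\item The set $Z=\{p^2=p\cdot u=0\}$ and the set $Z\cap\{p_0=0\}$. For $p\ne0$ they are vector bundles over irreducible bases, with total dimensions 6 and 5. The locus $p=0$ has dimension 4.
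\item The set $\{p\cdot u=p\cdot v=0\}$ and its intersection with $p^2=0$. The same description holds, with dimensions 10 and 9, while $p=0$ has dimension 8.
\item The set $Z\cap\{W(u)=0\}$, with $W$ irreducible and homogeneous of degree at least 3. For $u^2\neq0$ it is a family of irreducible two-dimensional cones over an irreducible three-dimensional base. The remainder has dimension at most 4.
\end{itemize}
In each case the exceptional locus is too small to be a component, since every component has codimension at most $c$.

The contact operators can now be counted. By unmixedness, $C$ gives $M=0$ exactly when $C(uu,vv)$ lies in the ideal generated by $p\cdot u$ and $p\cdot v$. With the symmetry \eqref{sym}, such a $C$ has the form
\[
(p\cdot u)D(u,v)+(-1)^d(p\cdot v)D(v,u),
\]
where $D$ is linear in $u$ and quadratic in $v$. This expression vanishes exactly when $D$ is $p\cdot v$ times a bilinear form of the opposite symmetry. With $c_j=(j+1)(j+2)(j+3)/6$, the number of contact operators is therefore
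\[
55c_{d-6}-40c_{d-7}+6c_{d-8}\quad(d\ \hbox{even}),\qquad
45c_{d-6}-40c_{d-7}+10c_{d-8}\quad(d\ \hbox{odd}),
\]
for $d\ge5$. The total number of operators is $(d-3)(d-2)(d+1)+\frac52(d-5)d(d+1)$ for even $d\ge6$ and $\frac52(d-4)(d-1)(d+1)$ for odd $d$ (Kosteleck\'y \& Mewes 2016, Table I). Subtracting leaves
\begin{equation}
{\cal N}_d=\begin{cases}14(d-2)^2-90,&d=6,8,\dots,\\ 10(d-2)^2-30,&d=5,7,\dots\end{cases}
\label{count}
\end{equation}
combinations modulo contact operators. In particular, ${\cal N}_5=60$ and ${\cal N}_6=134$.

Our main tool is an expansion about the complex light cone. Complete a nonzero null vector $p_*$ to a null tetrad $p_*,t,e_+,e_-$ whose only nonzero products are $p_*\cdot t=\frac12$ and $e_+\cdot e_-=1$. Locally the tetrad can be chosen to depend holomorphically on $p_*$. Set
\begin{equation}
p=p_*+\ep t,\qquad u=xe_++ye_-+z(p_*-\ep t).
\label{chart}
\end{equation}
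Then $p^2=\ep$, and $(p_*,\ep,x,y,z)$ are local coordinates on the set $p\cdot u=0$.

We have $u^2=2xy-\ep z^2$. Discarding multiples of $p$, which drop out of $M$, we may replace $u$ by $xe_++ye_--2\ep zt$ and $\eta$ by $2e_+e_--4\ep\,tt$. It follows that, up to gauge terms,
\begin{equation}
\ol{uu}=x^2E_1+y^2E_2+\ep\,(z^2E_3+xzE_4+yzE_5+xyE_6)+O(\ep^2),
\label{key}
\end{equation}
where
\[
(E_1,\dots,E_6)=(e_+e_+,\ e_-e_-,\ e_+e_-,\ -4e_+t,\ -4e_-t,\ 4tt).
\]
Write $M_{IJ}=M(E_I,E_J)$, evaluated at $p$, and consider the conditions
\begin{equation}
M_{ij}=O(\ep^2),\qquad M_{iJ}=O(\ep),\qquad i,j\in\{1,2\},\quad J\in\{3,\dots,6\}.
\label{crit}
\end{equation}
By \eqref{sym} and \eqref{key}, they imply
\begin{equation}
N(uu,vv)=O(\ep^2)
\label{local}
\end{equation}
for all $u$ and $v$ of the form \eqref{chart}. If \eqref{local} holds for $p_*$ in some open part of the cone, unmixedness applied to $p\cdot u$, $p\cdot v$, and $p^4$ gives \eqref{contact2}. We can take $C$ to be real, with the required degrees and symmetry, by projecting onto that part. Thus \emph{either \eqref{crit} or \eqref{local}, on any open part of the cone, implies that $M$ is a contact operator.}

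\section{Laboratory tests}

Consider first even $d$, and a laboratory with four-velocity $u$. Its velocity in the Sun-centered frame (SCF) is $\vec\beta$. According to \eqref{lag}, the potential of a mass at rest in the laboratory receives the correction
\begin{equation}
\delta U=2Gm\,F(\partial,u)\,r,\qquad F(p,u)=N(uu,uu),
\label{pot}
\end{equation}
where $r$ and the derivatives refer to the rest space $p\cdot u=0$. In each frame this is the potential of Kosteleck\'y \& Mewes (2017).

For a polynomial $P(\vec k)$, the function $P(\vec\nabla)r$ vanishes for $r>0$ exactly when $k^4$ divides $P$. Sufficiency follows from $\nabla^4r=-8\pi\delta^3$. For necessity, write $P(\vec\nabla)r=Q(\vec\nabla)\delta^3$ and apply $\nabla^4$. Hence $\delta U=0$ exactly when $p^4$ divides $F$ on the rest space.

Let $\Sigma$ be an analytic surface of velocities with $\beta<1$. By this we mean the image of a connected two-dimensional manifold under a real-analytic map that has rank two somewhere. The main result is the following.

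\emph{If $\Sigma$ lies in no quadric, then for each even $d$ the potential $\delta U$ vanishes in all the frames of $\Sigma$ if and only if $M$ is a contact operator. If $\Sigma$ lies in a quadric, then for every even $d\ge6$ there is a non-contact operator whose potential vanishes in all these frames.}

Contact operators have $\delta U=0$ by \eqref{contact2}. Suppose conversely that $\delta U=0$ on $\Sigma$. The polynomials vanishing on $\Sigma$ form a prime ideal, because $\Sigma$ is connected and analytic. Since $\Sigma$ is two-dimensional, this ideal is either zero or generated by one irreducible polynomial $W$, of degree at least 3 by assumption. In the first case let $W$ be any irreducible cubic. We also write $W(u)$ for the homogeneous form of $W$.

Put $u^\mu=(1,\vec\beta)$ and $p_\mu=(-\vec\beta\cdot\vec k,\vec k)$, and divide $F$ by $p^4$ as a polynomial in $k_1$. For some integer $j$ this gives
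\[
(1-\beta_1^2)^jF=p^4Q+R,
\]
with polynomials $Q$ and $R$, the latter of degree at most 3 in $k_1$. The remainder vanishes for $\vec\beta\in\Sigma$, so it is a multiple of $W$. Unmixedness, applied to $p\cdot u$, $W$, and $p^4$, then gives a polynomial $Y$ such that
\begin{equation}
F=W(u)\,Y(p,u)+O(\ep^2)
\label{WY}
\end{equation}
in the coordinates \eqref{chart}.

Choose $p_*$ with $W(p_*)\ne0$, which is possible because $W$ is not a multiple of $u^2$. Modulo $\ep^2$, the polynomial $W(u)$ has degree at least 3 in $z$, with invertible leading coefficient. By \eqref{key}, $F$ has degree at most 2 in $z$ to the same accuracy. Equation \eqref{WY} therefore forces $Y=O(\ep^2)$, and so $F=O(\ep^2)$ for all $x,y,z$.

On the other hand, \eqref{key} and the symmetry of $M$ give
\begin{align}
F={}&M_{11}x^4+2M_{12}x^2y^2+M_{22}y^4\nonumber\\
&+2\ep\,(M_{13}x^2z^2+M_{14}x^3z+M_{15}x^2yz+M_{16}x^3y)\nonumber\\
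&+2\ep\,(M_{23}y^2z^2+M_{24}xy^2z+M_{25}y^3z+M_{26}xy^3)+O(\ep^2).
\label{eleven}
\end{align}
The eleven monomials are all different. Thus $F=O(\ep^2)$ is precisely \eqref{crit}, and $M$ is a contact operator.

Now suppose $\Sigma$ lies in the quadric $W(u)=W_{\mu\nu}u^\mu u^\nu=0$. Let $\tau$ be the unit time direction of the SCF, set $\omega=p\cdot\tau$, and let $\cR(X)$ be the component $R_{0101}$ of the linearized curvature of $X$. The operator
\[
M(X,Y)=\omega^{d-6}\left[(W\cdot\cG X)\,\cR(Y)+(W\cdot\cG Y)\,\cR(X)\right]
\]
obeys \eqref{sym}. It has $F=-p^2\omega^{d-6}W(u)\cR(\ol{uu})$ on $p\cdot u=0$, so $\delta U=0$ on $\Sigma$. If it were a contact operator, $\omega^{d-6}W(u)\cR(\ol{uu})$ would vanish on the irreducible set $Z$. None of the three factors does, the last being proportional to $p_1^2$ at $u=\tau$. This completes the proof.

The result applies to a terrestrial laboratory. In the usual model its velocity is (Kosteleck\'y \& Mewes 2002)
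\begin{equation}
\vec\beta=\beta_\oplus(\sin\theta,\,-\cos\iota\cos\theta,\,-\sin\iota\cos\theta)
+\beta_L(-\sin\psi,\,\cos\psi,\,0).
\label{earth}
\end{equation}
Here $\theta$ and $\psi$ are the annual and sidereal phases, $\iota$ is the obliquity, and $\beta_L\neq0$ away from the poles. For incommensurate periods the motion fills this surface densely.

Fixing generic values of the $Y$ and $Z$ components fixes both cosines and leaves four values of the $X$ component. An open set of parallel lines therefore meets the surface four times each, so no nonzero quadratic polynomial can vanish on it. It follows that \emph{the direction dependence of the static potential in one laboratory, followed over the day and the year, determines every CPT-even operator up to contact operators.} By linearity, some set of at most ${\cal N}_d$ epochs suffices for each $d\ge6$. The orbital velocity alone does not suffice for $d\ge6$, since it lies in a plane.

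Because realistic boosts are small, it matters how far an expansion in $\vec\beta$ must be carried. For boosts in arbitrary directions the answer is sharp.

\emph{If $d$ is even and $\delta U$ vanishes through order $\beta^{d-2}$, then $M$ is a contact operator. No lower order has this property.}

To prove the first statement, take orthonormal spatial vectors $a,b,c$ in the SCF and work near $p_*=\frac12(a+ib)$. Choose $t\propto a-ib$ and
\[
e_\pm=e^0_\pm-2(e^0_\pm\cdot p_*)\,t,\qquad e^0_\pm=(c\pm\tau)/\sqrt2 .
\]
Then $\omega=p_*\cdot\tau$ can serve as one coordinate on the cone, and $e_+-e_-=\sqrt2(\tau-2\omega t)$. With $y=-1$, the velocity $\vec\beta$ vanishes at $\omega=x-1=z=0$ for every $\ep$.

Split $F$ on the rest space into a multiple of $p^4$ and a part in a fixed complementary subspace. Both parts are analytic in $\vec\beta$, and by hypothesis the second is $O(\beta^{n+1})$. Writing $F=F_0+\ep F_1+O(\ep^2)$, we conclude that $F_0$ and $F_1$ both vanish to order $n+1$ in $(\omega,x-1,z)$.

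We need two observations about a polynomial $H(p,u)$ of degree $j$ in $p$, restricted to $Z$.
\begin{itemize}
\item[(a)] If $H=O(\omega^{j+1})$, then $H=0$ on $Z$. By unmixedness $H$ lies in the ideal generated by $p\cdot u$, $p^2$, and $\omega^{j+1}$, and the degree of the last generator is too high for it to contribute.
\item[(b)] If $H$ is a combination of the monomials in \eqref{eleven} and $H=O(\omega^{j-1})$, then $xy$ divides $H$. To see this, let $p$ and $u$ range over a totally null plane spanned by some $p_*$ and $e_+$, so that $y=0$. There $H$ is divisible by $x^2$, hence by $(p\wedge u)^2$, and also by $\omega^{j-1}$. These coprime factors have total degree greater than $j$ in $p$, so $H=0$ for $y=0$. For $j=0$ the first factor suffices. The case $x=0$ is the same.
\end{itemize}

At $y=-1$, $F_0$ is quadratic in the small variable $x^2-1$, so its coefficients are $O(\omega^{n-1})$. By (b), $F_0=2M_{12}x^2y^2$. This coefficient must then be $O(\omega^{n+1})$, and (a) gives $F_0=0$.

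By unmixedness we can now write $F=p^2H$ on $p\cdot u=0$, where $H$ has degree $n-2$ in $p$ and equals $F_1$ on $Z$. Since $F_1$ has degree at most four in $(x-1,z)$, its coefficients are $O(\omega^{n-3})$. By (b), it is $xy$ times a quadratic. The coefficients of this quadratic are $O(\omega^{n-1})$, and (a) gives $F_1=0$. Thus \eqref{crit} holds.

For the second statement, take $M=\omega^{d-4}(M_s+\frac54\cG)$ with $\sbar=\tau\tau+\frac14\eta$. For $u^2=-1$ and $p\cdot u=0$, the operator $\cG$ has $F=-\frac14p^2$, and \eqref{Ns} then gives
\[
F=\omega^{d-4}\left(\tfrac12\gamma^2\beta^2p^2-\tfrac14\omega^2\right).
\]
Since $\omega=O(\beta)$ on the rest space, this is $O(\beta^{d-2})$. It is not divisible by $p^4$, so $M$ is not a contact operator.

For odd $d$, the form $N$ is antisymmetric and the static potential vanishes. To first order in the laboratory-frame velocities, \eqref{lag} gives
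\[
\delta L=Gm_am_b\,(\vec v_a-\vec v_b)\cdot\vec P(\vec\nabla)\,r,
\qquad \vec v\cdot\vec P=4N(uv,uu).
\]
The resulting force on body $a$ is
\begin{equation}
\delta\vec F_a=Gm_am_b\,(\vec v_a-\vec v_b)\times\left[\vec\nabla\times\vec P(\vec\nabla)\,r\right].
\label{odd}
\end{equation}
At $d=5$ this is an inverse-cube force, of the type found by Bailey \& Havert (2017).

\emph{If $\Sigma$ lies in no quadric, the force \eqref{odd} vanishes in all the frames of $\Sigma$ if and only if $M$ is a contact operator. In particular, this force determines all 60 coefficients at $d=5$.}

The force vanishes for all relative velocities exactly when $k^4$ divides $\vec k\times\vec P$. Equivalently, for each constant vector $c$, $p^4$ divides
\[
F_c=N(uv_c,uu),\qquad v_c^\mu=\varepsilon^{\mu\nu\rho\sigma}c_\nu u_\rho p_\sigma,
\]
on the rest space. Contact operators have this property, since $uv_c$ and $uu$ are conserved.

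For the converse, note that $v_c$ depends on $u$ only modulo $p$ and that $u\cdot v_c=0$. Up to gauge terms, $\ol{uv_c}$ therefore contains $z$ only through $\ep z$. Hence $F_c$ has degree at most 2 in $z$ modulo $\ep^2$, and the argument based on \eqref{WY} gives $F_c=O(\ep^2)$. When $xy\ne0$, the vectors $v_c$ and $u$ span the space orthogonal to $p$, even at $\ep=0$. Since $N(uu,uu)=0$, we obtain $N(uv,uu)=O(\ep^2)$ for all $u$ and $v$ of the form \eqref{chart}. Varying $u$ in the direction $v$ gives
\[
N(vv,uu)+2N(uv,uv)=O(\ep^2).
\]
The second term vanishes by antisymmetry, which leaves \eqref{local} and proves the claim.

These results extend to every order of perturbation theory in the coefficients. Let ${\cal D}=\cG+M$ and ${\cal D}'=\cG+M'$ be formal series in a small parameter, with finitely many dimensions at each order. Suppose their static potentials and their forces linear in velocity agree on a surface $\Sigma$ lying in no quadric. At the first order where the series differ, the results above show that ${\cal D}-{\cal D}'=4\cG C\cG$. Replace ${\cal D}'$ by
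\[
({\cal D}'^{-1}-4C)^{-1}={\cal D}'+4{\cal D}'C{\cal D}'+\dots,
\]
with inverses taken between conserved sources and fields modulo gauge. The new series is local and gauge invariant, gives the same exterior fields as ${\cal D}'$, and agrees with ${\cal D}$ to one more order. By induction, ${\cal D}$ and ${\cal D}'$ give the same exterior fields at all orders, up to gauge.

\section{Time-delay tests}

Consider a ray with tangent $\ell^\mu=(1,\hat R)$ passing a mass of constant four-velocity $u$. Its delay is $\frac12\int h_{\mu\nu}\ell^\mu\ell^\nu\,dx^0$, taken along the unperturbed path. In the rest frame of the mass, let $l$ be the coordinate along the ray and $\vec b$ the transverse position, so that $\rho^2=l^2+b^2$. The function
\[
\Phi=l\rho+b^2\ln(l+\rho)
\]
obeys $\ell\cdot\partial\,\Phi=2|u\cdot\ell|\rho$. The metric \eqref{metric} therefore gives the Lorentz-violating part of the one-way delay as
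\begin{equation}
\delta T=\frac{Gm}{|u\cdot\ell|}\Big[N(\ell\ell,uu)\,\Phi\Big]_{\rm emission}^{\rm reception}.
\label{delay}
\end{equation}
This holds for every $d$, every source velocity, and any endpoints with $b\ne0$.

Near conjunction the result simplifies. At emission, where $l<0$, write $\ln(l+\rho)=\ln b^2-\ln(\rho-l)$. For $d\ge5$, the terms that are smooth in $\vec b$ fall off as the power $4-d$ of the endpoint distances. What remains is
\begin{equation}
\delta T\approx-\frac{Gm}{|u\cdot\ell|}\,N(\ell\ell,uu)\,b^2\ln b^2 .
\label{far}
\end{equation}
Let $\hat e_1,\hat e_2$ be an orthonormal basis of the plane orthogonal to $u$ and $\ell$. Define two complex amplitudes $A$ and $B$ by
\[
N(\ell\ell,uu)=A\lambda^n+B\lambda^{n-1}\mu+\dots
\quad\hbox{at}\quad p=\lambda(\hat e_1+i\hat e_2)+\mu(\hat e_1-i\hat e_2).
\]
With $\zeta=b_1+ib_2=be^{i\phi}$, the variables $\lambda$ and $\mu$ act as $\partial_\zeta$ and $\partial_{\bar\zeta}$. Multiples of $\lambda^2\mu^2$ annihilate $\zeta\bar\zeta\ln\zeta\bar\zeta$, so only $A$, $B$, and their conjugates contribute. For $d\ge5$, differentiation gives
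\begin{equation}
\delta T\approx\frac{2Gm\,(-1)^d(d-5)!}{|u\cdot\ell|\;b^{d-4}}\,
{\rm Re}\left[B\,e^{-i(d-4)\phi}-(d-4)\,A\,e^{-i(d-2)\phi}\right].
\label{harm}
\end{equation}
Each dimension thus produces a single power of the impact parameter and only two angular harmonics.

For $d=4$, equation \eqref{far} gives $-Gm\,[B\ln b^2+2\,{\rm Re}(Ae^{-2i\phi})]/|u\cdot\ell|$, up to terms independent of $\vec b$. For a mass at rest, \eqref{Ns} yields
\[
B=2(\sbar^{00}-\sbar^{0j}\hat R^j),\qquad
A=-\tfrac12(\sbar^{11}-\sbar^{22}+2i\sbar^{12}).
\]
The round-trip correction is then $4Gm\,(\sbar^{jk}\hat b^j\hat b^k-\sbar^{00}\ln b^2)$ plus a constant, which matches the formula in Bailey (2010).

The time delay is also a complete test. \emph{For any $d$, the amplitudes $A$ and $B$ vanish for an open set of source velocities and ray directions if and only if $M$ is a contact operator.}

The condition $A=B=0$ says that $p^4$ divides $N(\ell\ell,uu)$ on the transverse plane, which is true for contact operators by \eqref{contact2}. Conversely, if it holds on an open set, analyticity extends it to all real pairs $(u,\ell)$ and to nearby complex pairs with $\ell^2=0$. Fix a real $u$ and two opposite rays in its rest frame. They share a transverse plane, so we can choose $p_*=\hat e_1+i\hat e_2$ and $t=\frac14(\hat e_1-i\hat e_2)$, with $e_\pm$ along the two rays. For all nearby $p_*$ and an open set of $(x,y,z)$, taking $\ell=e_\pm$ and using \eqref{key} gives
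\[
M_{i1}x^2+M_{i2}y^2+\ep\,(M_{i3}z^2+M_{i4}xz+M_{i5}yz+M_{i6}xy)=O(\ep^2),\qquad i=1,2 .
\]
This is \eqref{crit}, so $M$ is a contact operator.

It follows that the CPT-even sector has, at any dimension, no analogue of the parameter $\gamma$ of the Parametrized Post-Newtonian formalism (Will 2014). An operator that leaves Newton's law intact in every frame also leaves the time delay, light bending, gravitomagnetism, and wave propagation intact.

These results establish which coefficients can be determined, and they are not experimental limits. On Earth the additional signals are suppressed by powers of $\beta_\oplus\simeq10^{-4}$ and $\beta_L\sim10^{-6}$, so the attainable sensitivities must be worked out for each apparatus. Nonlinear terms of order $G^2$ lie outside the quadratic action used here. Contact operators may still be detectable inside matter, or through short-range effects that are nonperturbative in the coefficients (Bailey et al.\ 2023).

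\end{document}
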